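\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The corona theorem for Hardy algebras of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30H80; 46E22; 47A13. Secondary: 32A37; 47L30}
\keywords{Corona theorem, Drury--Arveson space, multiplier algebra, algebraic variety, noncommutative domain, joint spectrum}

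\begin{abstract}
We prove the analogue of Carleson's corona theorem for the multiplier algebra of the Drury--Arveson space on any homogeneous algebraic variety. There is no restriction on the dimension or on the singularities. More generally, the theorem holds for every polynomial ideal whose zero set crosses the unit sphere transversally, and the bounds do not depend on the number of functions.

As a consequence, the corona theorem holds for the commutative Hardy algebra of each of Popescu's polynomial domains $\cD_p$, and for the algebras of their weighted homogeneous subvarieties. The joint spectrum of any tuple in these algebras is the closure of its range.
\end{abstract}
\maketitle

\section*{Introduction}

Carleson's theorem \cite{Ca} says that if $\varphi_1,\ldots,\varphi_k\in H^\infty(\mathbb D)$ and $\sum|\varphi_i|^2$ is bounded below on the disc, then the equation
$$\varphi_1g_1+\cdots+\varphi_kg_k=1$$
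has a solution in $H^\infty(\mathbb D)$. In the model theory of contractions, it allows one to compute spectra of operators from values of functions. For commuting row contractions, the place of $H^\infty(\mathbb D)$ is taken by the multiplier algebra of the Drury--Arveson space $H^2_d$ on the unit ball $\BB\subset\CC^d$. The corona theorem for this algebra is due to Costea, Sawyer, and Wick \cite{CSW}.

Popescu \cite{Po} developed a model theory for tuples which lie in a noncommutative domain $\cD_p$ and satisfy the relations in an ideal $J$. The corresponding Hardy algebra is denoted by $F_n^\infty(\cV_{p,J})$. The basic commutative examples are obtained from an algebraic set $V\subset\CC^d$. One restricts $H^2_d$ to $X:=V\cap\BB$ and takes the multiplier algebra $\cM(X)$ of the resulting space. These algebras, especially for homogeneous $V$, are also the subject of the classification theory of Davidson, Ramsey, and Shalit \cite{DRS1}, \cite{DRS2}.

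The last section of \cite{Po} solves the Bezout equation in $F_n^\infty(\cV_{p,J})$ under the operator hypothesis $\sum\varphi_i\varphi_i^*\geq\delta^2I$ (see also \cite{BTV}). For the values of the functions, that theory gives only an inclusion of the closed range in the joint spectrum. The corona problem proper asks whether, in the commutative case, a pointwise lower bound is enough. We prove the following.

\begin{main}
Let $V\subset\CC^d$ be an algebraic set which meets $\BB$ and is homogeneous or, more generally, transversal to the unit sphere. If $\varphi_1,\ldots,\varphi_k\in\cM(X)$ satisfy
$$|\varphi_1(z)|^2+\cdots+|\varphi_k(z)|^2\geq\delta^2>0,\qquad z\in X=V\cap\BB,$$
then there are $g_1,\ldots,g_k\in\cM(X)$ with $\sum\varphi_ig_i=1$. Equivalently, $X$ is dense in the maximal ideal space of $\cM(X)$.
\end{main}

Transversality is defined in Section 1. It permits arbitrary singularities on the sphere. It holds for all weighted homogeneous sets, and for all but finitely many dilates of any given algebraic set.

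The earlier cases known to us are of two kinds. The ball, its affine slices, and finite unions of these are covered by \cite{CSW}. For finite Riemann surfaces embedded transversally, $\cM(X)$ coincides with $H^\infty(X)$ (see \cite{KMS} and its references), so the problem belongs to one variable function theory. The recent proofs of the Arveson--Douglas conjecture \cite{BD}, \cite{DFT} also treat arbitrary homogeneous varieties. They concern commutators of the coordinate multipliers, and we do not use them.

The corona property does not pass to subvarieties in general. Already for $d=1$, Gorkin, Mortini, and Nikolski \cite{GMN} showed that it holds on the zero set of a Blaschke product $B$ exactly when $B$ is bounded below outside every hyperbolic neighborhood of its zeros. In that case one adjoins $B$ to the data and applies Carleson's theorem. In the Drury--Arveson space no such defining function exists, even for a line in $\CC^2$ and even if infinitely many functions are allowed (Example \ref{nodef}).

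We adjoin instead functions which depend on the data:
$$\psi_{a,j}(z)=\theta_{a,j}(z)\left(1-\frac{\ip{\varphi(z)}{\varphi(a)}}{|\varphi(a)|^2}\right)^{2d}.$$
Here $a$ runs through a hyperbolic net in $X$, and the $\theta_{a,j}$ are rational functions which vanish on $X$ and are adapted to the scale of $a$. The second factor stays away from zero where $\varphi$ is small. It also has a zero of high order at $a$, and this makes the whole family a bounded multiplier.

In Section 1, we recall the results that we quote and discuss transversality. In Section 2, we construct the functions $\theta_{a,j}$ and bound them from below away from $V$. In Section 3, we prove the main estimate, which is modeled on Whitney's extension theorem \cite{W1}. The corona theorem is obtained in Section 4, for ideals which need not be radical, together with a Hilbert space version for the Hardy and Bergman spaces. Section 5 treats the algebras $F_n^\infty(\cV_{p,J})$ and their joint spectra.

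We end with some remarks on the scope of the results. The theorem of \cite{CSW} on the ball is used, not reproved. We do not know whether transversality can be omitted for algebraic sets. Algebraicity cannot simply be omitted, by \cite{GMN}. Nor can the polynomial $p$ be replaced by an arbitrary positive regular power series, since Aleman, Hartz, M\textsuperscript{c}Carthy, and Richter \cite{AHMR} found a rotationally invariant complete Pick space on the disc for which the corona theorem fails.

\section{Multiplier algebras and transversal varieties}

In this section, we fix the notation, state two known theorems, and introduce the class of varieties to be studied.

For $\sigma>0$, let $H_\sigma$ be the Hilbert space on $\BB$ with reproducing kernel $(1-\ip zw)^{-\sigma}$, and let $\cM_\sigma$ be its multiplier algebra. Thus $H_1=H^2_d$, while $\sigma=d$ and $\sigma=d+1$ give the Hardy and Bergman spaces. Functions holomorphic near $\overline\BB$ belong to $\cM_\sigma$.

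For a sequence $\varphi=(\varphi_i)$ of multipliers, put
$$|\varphi(z)|^2:=\sum_i|\varphi_i(z)|^2,\qquad
\|\varphi\|_c^2:=\sup_{\|h\|\leq1}\sum_i\|\varphi_ih\|^2.$$
Then $|\varphi(z)|\leq\|\varphi\|_c$. The row norm $\|\varphi\|_r$ is the norm of the map $(h_i)\mapsto\sum\varphi_ih_i$ from $H_\sigma\otimes\ell^2$ to $H_\sigma$.

The next statement is the theorem with infinitely many generators from \cite{CSW}, for the Besov--Sobolev space $B_2^{\sigma/2}=H_\sigma$.

\begin{theorem}\label{csw}
Let $\Phi=(\Phi_i)_{i\geq1}$ be a sequence in $\cM_\sigma$ with $\|\Phi\|_c\leq1$ and $|\Phi|\geq\epsilon>0$ on $\BB$. Then every $h\in H_\sigma$ can be written as $h=\sum\Phi_if_i$, where $\sum\|f_i\|^2\leq C^2\|h\|^2$ and $C$ depends only on $d,\sigma,\epsilon$.
\end{theorem}

For $\sigma\leq1$ the kernel has the complete Pick property, with the following standard consequences (see \cite{AM}, \cite{BTV}).

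\begin{theorem}\label{pick}
Let $0<\sigma\leq1$.
\begin{enumerate}
\item[(i)] For any $X\subset\BB$, a bounded column of multipliers of $H_\sigma|_X$ extends to a column in $\cM_\sigma$ of the same norm.
\item[(ii)] If $\|\Phi\|_r<\infty$ and $\sum M_{\Phi_i}M_{\Phi_i}^*\geq C^{-2}I$, then there is a sequence $G$ in $\cM_\sigma$ with $\sum\Phi_iG_i=1$ and $\|G\|_c\leq C$.
\end{enumerate}
\end{theorem}

For an algebraic set $V\subset\CC^d$, let $I(V)$ be its ideal, and let $\deg V$ be the sum of the degrees of its irreducible components. Given $0<\tau\leq1/2$, we call $V$ {\it $\tau$-transversal} if, whenever $w\in V$, $\big||w|-1\big|\leq\tau$, and $0<t\leq\tau$, there is $v\in V$ with
\begin{equation}\label{trans}
|v-w|\leq t\quad\text{and}\quad |v|\leq|w|-\tau t.
\end{equation}
We call $V$ {\it transversal} if this holds for some $\tau$.

\begin{proposition}\label{classes}
Let $V\subset\CC^d$ be an algebraic set.
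\begin{enumerate}
\item[(i)] Suppose that $V$ is weighted homogeneous, that is, invariant under the maps $z\mapsto(\xi^{\nu_1}z_1,\ldots,\xi^{\nu_d}z_d)$, $\xi\in\CC$, for some positive integers $\nu_j$. Then $V$ is $1/(8\nu)$-transversal, where $\nu:=\max\nu_j$.
\item[(ii)] If all strata of a Whitney stratification of $V$ are transversal to the unit sphere in the usual sense, then $V$ is transversal.
\item[(iii)] The set $RV$ is transversal for all but finitely many $R>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $v:=(e^{-x\nu_j}w_j)_j$ with $x:=t/(2\nu)$. Then $|v-w|\leq x\nu|w|\leq t$ and $|w|-|v|\geq(1-e^{-x})|w|\geq x/4$.

To prove (ii), we claim that there is $\gamma\in(0,1/2)$ such that the gradient of $|z|$ along the stratum has length at least $\gamma$ at every $z\in V$ with $\big||z|-1\big|\leq\gamma$. Otherwise, these gradients tend to zero along a sequence in one stratum which converges to a point $w$ of the sphere. We may assume that the tangent spaces converge too. By Whitney's condition (a), their limit contains the tangent space at $w$ of the stratum through $w$. That stratum is then tangent to the sphere, a contradiction.

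Put $\tau:=\gamma/2$. Given $w$ and $t$, let $v$ minimize $|v|+\tau|v-w|$ on the compact set $V\cap\{|v-w|\leq t\}$. If $|v-w|<t$, a small move against the gradient inside the stratum of $v$ decreases this function. Hence $|v-w|=t$, and comparison with the value at $w$ gives \eqref{trans}.

Finally, $V$ has a finite algebraic Whitney stratification \cite{W2}, and $|z|^2$ has finitely many critical values on each stratum \cite[Corollary 2.8]{Mi}. Thus (iii) follows from (ii).
\end{proof}

\section{Polynomials vanishing on a variety}

In this section, we attach to each point of a hyperbolic net in $X$ finitely many polynomials vanishing on $V$, and estimate them from above and from below.

For $z,w\in\BB$, put
$$r_z:=1-|z|^2,\qquad\rho(z,w):=|1-\ip zw|.$$
Then $r_z\leq2\rho(z,w)$ and $|z-w|^2\leq2\rho(z,w)$, and $\rho^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Ru}. Writing $\zeta=w+(\zeta-w)$, we obtain
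\begin{equation}\label{basic}
|\ip{z-w}\zeta|\leq3\rho(z,w)+2\sqrt{\rho(z,w)\rho(w,\zeta)},\qquad z,w,\zeta\in\BB.
\end{equation}

The pseudohyperbolic metric $\beta$ is given by $1-\beta(z,w)^2=r_zr_w/\rho(z,w)^2$. If $\beta(z,w)\leq1/2$, then $r_z$, $r_w$, and $\rho(z,w)$ are comparable. The $\beta$-ball of radius $1/4$ about $z$ has volume comparable to $r_z^{d+1}$. For $a\in\BB$, we also use the Hermitian norm
$$|u|_a^2:=\frac{|u|^2}{r_a}+\frac{|\ip ua|^2}{r_a^2},\qquad u\in\CC^d.$$

These norms degenerate as $a$ approaches the sphere. We therefore need equations for $V$ with bounds which depend only on the degree. Producing equations by projection is a classical device; compare \cite{JKS}.

\begin{lemma}\label{poly}
Let $W$ be an algebraic subset of a $d$-dimensional Hermitian space, with $\deg W\leq D$ and $|w|\geq\epsilon>0$ for all $w\in W$. Then there is a polynomial $q$ of degree at most $D$ which vanishes on $W$ and satisfies
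$$q(0)=1,\qquad|q(x)|\leq(1+2^{dD}|x|/\epsilon)^D.$$
\end{lemma}

\begin{proof}
By taking products, we may assume that $W$ is irreducible. We use induction on $d$. If $W$ is a hypersurface, let $q$ be its equation, normalized by $q(0)=1$. Factoring $q$ on lines through the origin gives $|q(x)|\leq(1+|x|/\epsilon)^D$. This includes the case $d=1$.

Suppose that $\dim W\leq d-2$. Recall that linear projection does not increase the degree of a variety, and that a proper subvariety of degree at most $D$ lies in a hypersurface of degree at most $D$. Apply this to the closure of the image of $W$ in the projective space of lines through $0$. We get a nonzero homogeneous polynomial $h$ of degree at most $D$ which vanishes on $W$.

Normalize $h$ so that its maximum modulus on the unit sphere is $1$, attained at $y$. By Cauchy's estimate, $h$ is $2^D$-Lipschitz on the closed unit ball. Hence $\operatorname{dist}(y,\CC w)\geq2^{-D}$ for $w\in W$. If $\pi$ is the orthogonal projection onto $y^\perp$, then
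$$|\pi w|=|w|\operatorname{dist}(y,\CC w)\geq2^{-D}\epsilon,\qquad w\in W.$$
The closure of $\pi(W)$ is an irreducible algebraic set of degree at most $D$. Apply the induction hypothesis to it, and compose the resulting polynomial with $\pi$.
\end{proof}

Until the end of Section 3, we fix an algebraic set $V\neq\CC^d$ with $\deg V\leq D$ and $X:=V\cap\BB\neq\emptyset$. We also fix $\sigma>0$ and integers
$$s:=\lceil d+\sigma\rceil,\qquad L\geq2d+2,\qquad N:=DL+3d+s.$$
Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $d,\sigma,D,L$.

Choose a maximal set $A\subset X$ whose points have mutual $\beta$-distance at least $1/2$. For $a\in A$ and a polynomial $q$ of degree at most $D$, let $\|q\|_a^2$ be the mean of $|q|^2$ over the ellipsoid $\{x:|x-a|_a<1\}$. Let $(q_{a,j})_j$ be an orthonormal basis, for this norm, of the space of polynomials of degree at most $D$ in $I(V)$. It has at most $\binom{d+D}d$ elements. For $z\in\BB$, define
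\begin{equation}\label{theta}
\theta_{a,j}(z):=q_{a,j}(z)^L\left(\frac{r_a}{1-\ip za}\right)^N,
\qquad\lambda(z):=\inf_{v\in X}\rho(z,v).
\end{equation}
Notice that $1-|z|\leq\lambda(z)\leq2$. For fixed $z$ and $a$, we abbreviate
\begin{equation}\label{km}
\kappa:=\frac{\rho(z,a)}{r_a}\geq\frac12,\qquad
\mu:=\frac{\lambda(z)}{\rho(z,a)}\leq1.
\end{equation}

\begin{lemma}\label{upper}
Let $z\in\BB$ and $a\in A$. On the Euclidean ball $\{z'\in\CC^d:|z'-z|\leq\lambda(z)/2\}$, the rational function $\theta_{a,j}$ has no pole and satisfies
$$|\theta_{a,j}(z')|\lesssim\mu^{L/2}\kappa^{DL-N}.$$
\end{lemma}

\begin{proof}
Choose $v\in X$ with $\rho(z,v)\leq2\lambda(z)$. By \eqref{basic},
$$|\ip{z-a}a|\lesssim\rho(z,a),\qquad
|\ip{v-z}a|\lesssim\sqrt{\lambda(z)\rho(z,a)}.$$
Also $|z-a|^2\leq2\rho(z,a)$ and $|v-z|^2\leq4\lambda(z)$. Consequently,
\begin{equation}\label{sizes}
|z-a|_a\lesssim\kappa,\qquad|v-z|_a\lesssim\sqrt\mu\,\kappa,
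\qquad|z'-z|_a\lesssim\mu\kappa.
\end{equation}
Use coordinates centered at $a$ and orthonormal for $|\cdot|_a$. In these coordinates, the coefficients of $q_{a,j}$ are bounded in terms of $d$ and $D$. Its gradient on the segment $[v,z']$ is therefore $\lesssim\kappa^{D-1}$. Since $q_{a,j}(v)=0$, we get $|q_{a,j}(z')|\lesssim\sqrt\mu\,\kappa^D$. Finally, $|1-\ip{z'}a|\geq\rho(z,a)/2$, and the lemma follows.
\end{proof}

The next result is the only one in which transversality is used.

\begin{proposition}\label{lower}
Suppose that $V$ is $\tau$-transversal and $0<\epsilon<1$. There is $c>0$, depending only on $d,\sigma,D,L,\tau,\epsilon$, with the following property. If $z\in\BB$ and $\beta(z,v)\geq\epsilon$ for all $v\in X$, then $|\theta_{a,j}(z)|\geq c$ for some $a,j$.
\end{proposition}

\begin{proof}
In this proof, constants may also depend on $\tau$ and $\epsilon$. Write $\lambda:=\lambda(z)$.

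First, we find $a\in A$ such that
\begin{equation}\label{scale}
r_a\asymp\rho(z,a)\asymp\lambda.
\end{equation}
Choose $w\in X$ with $\rho(z,w)\leq2\lambda$. If $|w|<1-\tau$, put $v:=w$. Otherwise, take $v$ from \eqref{trans} with $t:=\tau\lambda/2$. In both cases $v\in X$, $1-|v|\geq\tau^2\lambda/2$, and $\rho(z,v)\leq3\lambda$. Hence $r_v\asymp\lambda$. By maximality, there is $a\in A$ with $\beta(a,v)<1/2$, and this point satisfies \eqref{scale}.

Next, we show that all of $V$, including the part outside the ball, stays away from $z$ at this scale. For $w\in V$, put
$$\Delta:=|w-z|^2+|\ip{w-z}z|.$$
We claim that $\Delta\gtrsim\lambda$. Notice that
\begin{equation}\label{delta}
\big||w|^2-|z|^2\big|\leq2\Delta,\qquad|1-\ip zw|\leq r_z+\Delta.
\end{equation}
Let $\gamma:=\epsilon^2/5$. If $\Delta\leq\gamma r_z$, then \eqref{delta} gives $w\in X$ and
$$1-\beta(z,w)^2\geq\frac{1-2\gamma}{(1+\gamma)^2}\geq1-4\gamma>1-\epsilon^2,$$
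contrary to the hypothesis. Thus $r_z<\Delta/\gamma$, and so $\big||w|-1\big|\leq C_0\Delta$ with $C_0:=2+1/\gamma$.

Put $t:=2C_0\Delta/\tau$. If $t>\tau$, then $\Delta\gtrsim1\geq\lambda/2$. If $t\leq\tau$, then \eqref{trans} provides $v\in V$ with $|v-w|\leq t$ and $|v|\leq1-C_0\Delta$. Therefore $v\in X$ and
$$\lambda\leq\rho(z,v)\leq r_z+\Delta+t\lesssim\Delta.$$
This proves the claim.

With $u:=w-z$, relation \eqref{scale} gives $|u|^2\lesssim\lambda|u|_a^2$ and
$$|\ip uz|\leq|\ip ua|+|u|\,|z-a|\lesssim\lambda|u|_a.$$
Hence the claim implies $|w-z|_a\gtrsim1$ for every $w\in V$. Apply Lemma \ref{poly} with origin $z$ and norm $|\cdot|_a$. Since $|z-a|_a\lesssim1$ by \eqref{sizes} and \eqref{scale}, we obtain $q\in I(V)$ of degree at most $D$ with $q(z)=1$ and $\|q\|_a\lesssim1$. Expanding $q$ in the basis $(q_{a,j})_j$, we see that $|q_{a,j}(z)|\gtrsim1$ for some $j$. By \eqref{scale}, $|\theta_{a,j}(z)|\gtrsim1$ as well.
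\end{proof}

\section{A Whitney type estimate for the spaces $H_\sigma$}

The column $(\theta_{a,j})$ is in general an unbounded multiplier. In this section, we show that it becomes bounded if a Taylor polynomial at $a$ is first subtracted from the function on which it acts.

Let $v_\alpha$ be the probability measure on $\BB$ with density proportional to $(1-|z|^2)^\alpha$. From now on, put
$$\alpha:=d+\sigma-1,\qquad\cR:=I+\sum_{i=1}^d z_i\frac\partial{\partial z_i}.$$
Let $f=\sum f_n$ be the homogeneous expansion of a holomorphic function with values in a Hilbert space. Then $\|f\|_{H_\sigma}^2=\sum_n\frac{n!}{(\sigma)_n}\|f_n\|^2_{H_1}$, where $(\sigma)_n$ is the rising factorial. The Bergman space of $v_\alpha$ is $H_{2d+\sigma}$, so
\begin{equation}\label{norm}
\|f\|_{H_\sigma}\asymp\|\cR^df\|_{L^2(v_\alpha)}.
\end{equation}

For $f$ of finite norm, the function $\widetilde f:=\sum_n\frac{(d+s)_n}{(s)_n}f_n$ likewise satisfies $\|\widetilde f\|_{L^2(v_\alpha)}\asymp\|f\|_{H_\sigma}$. The Bergman kernel of $v_{s-1}$ is $(1-\ip z\zeta)^{-d-s}$, and $s-1\geq\alpha$. Comparing homogeneous terms gives
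\begin{equation}\label{repr}
f(z)=\int_\BB\widetilde f(\zeta)K_\zeta(z)\,dv_{s-1}(\zeta),
\qquad K_\zeta(z):=(1-\ip z\zeta)^{-s}.
\end{equation}
Define
$$Sf(z):=\int_\BB\frac{|\widetilde f(\zeta)|}{\rho(z,\zeta)^{d+s}}\,dv_{s-1}(\zeta).$$
By the Forelli--Rudin theorem \cite[Theorem 2.10]{Zh}, this positive integral operator is bounded on $L^2(v_\alpha)$ when $0<\alpha+1<2s$, which is the case here. Hence
\begin{equation}\label{FR}
\|Sf\|_{L^2(v_\alpha)}\lesssim\|f\|_{H_\sigma}.
\end{equation}

\begin{lemma}\label{sum}
The functions $w_a(z):=\lambda(z)r_a^{d+1}\rho(z,a)^{-d-2}$ satisfy
$$\sum_{a\in A}w_a(z)\lesssim1,\qquad z\in\BB.$$
\end{lemma}

\begin{proof}
The $\beta$-balls of radius $1/4$ about the points of $A$ are disjoint. If $\rho(z,a)\leq t$, the ball about $a$ lies in $\{x\in\BB:\rho(z,x)\leq Ct\}$, and this set has volume $\lesssim t^{d+1}$. Therefore
$$\sum_{\rho(z,a)\leq t}r_a^{d+1}\lesssim t^{d+1}.$$
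Every $a\in A$ satisfies $2^n\lambda(z)\leq\rho(z,a)<2^{n+1}\lambda(z)$ for some $n\geq0$. The points with a given $n$ contribute $\lesssim2^{-n}$ to the sum.
\end{proof}

Let $T_af$ denote the Taylor polynomial of $f$ at $a$ of degree $2d-1$.

\begin{theorem}\label{whitney}
For every scalar or Hilbert space valued $f\in H_\sigma$ and all $a,j$,
$$\big|\cR^d\big(\theta_{a,j}(f-T_af)\big)(z)\big|\lesssim w_a(z)\,Sf(z),\qquad z\in\BB.$$
\end{theorem}

\begin{proof}
Since $\widetilde f\in L^1(v_{s-1})$, we may differentiate under the integral in \eqref{repr}. It is therefore enough to prove that $G:=\theta_{a,j}(K_\zeta-T_aK_\zeta)$ satisfies
\begin{equation}\label{kernel}
|\cR^dG(z)|\lesssim w_a(z)\rho(z,\zeta)^{-d-s},\qquad z,\zeta\in\BB.
\end{equation}

Put $u(x):=\ip{x-a}\zeta/(1-\ip a\zeta)$. Then $K_\zeta=K_\zeta(a)(1-u)^{-s}$, whence
\begin{equation}\label{rem}
K_\zeta-T_aK_\zeta
=K_\zeta\left[1-(1-u)^s\sum_{n<2d}\frac{(s)_n}{n!}u^n\right]
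=K_\zeta\,u^{2d}P(u).
\end{equation}
Here $P$ is a polynomial of degree at most $s-1$ which depends only on $d$ and $s$.

Fix $z$ and $\zeta$, let $\kappa,\mu$ be as in \eqref{km}, and set
$$\eta:=\tfrac12\min\{\lambda(z),\rho(z,\zeta)\}\leq1,\qquad
t:=\frac{\rho(z,a)}{\rho(a,\zeta)}\leq2\kappa.$$
The triangle inequality gives $\rho(z,\zeta)\leq2(1+t)\rho(a,\zeta)\lesssim\kappa\rho(a,\zeta)$. Hence
$$t\lesssim\frac{\kappa\rho(z,a)}{\rho(z,\zeta)}
=\frac\kappa\mu\,\frac{\lambda(z)}{\rho(z,\zeta)}.$$
Together with $t\leq2\kappa/\mu$, this yields
\begin{equation}\label{t}
t\lesssim\frac\kappa\mu\,\frac\eta{\rho(z,\zeta)}.
\end{equation}

Let $z'\in\CC^d$ and $|z'-z|\leq\eta$. Then $|K_\zeta(z')|\lesssim\rho(z,\zeta)^{-s}$. Since $\eta\leq\rho(z,a)$, relation \eqref{basic} gives
$$|u(z')|\lesssim t+\sqrt t\lesssim\sqrt{t\kappa}\lesssim\kappa.$$
Using \eqref{t}, we deduce that
$$|u(z')^{2d}P(u(z'))|\lesssim(t\kappa)^d\kappa^{s-1}
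\lesssim\kappa^{2d+s-1}\mu^{-d}\eta^d\rho(z,\zeta)^{-d}.$$
Now combine this with \eqref{rem} and Lemma \ref{upper}. Our choices give $L/2-d\geq1$ and $DL-N+2d+s-1=-d-1$. Thus
$$|G(z')|\lesssim\mu\kappa^{-d-1}\eta^d\rho(z,\zeta)^{-d-s}
=w_a(z)\,\eta^d\rho(z,\zeta)^{-d-s}.$$
The function $G$ is holomorphic on the ball $|z'-z|\leq\eta$, and $\cR^d$ has order $d$ and bounded coefficients on $\BB$. Cauchy's estimates give \eqref{kernel}.
\end{proof}

\section{Corona theorem for transversal varieties}

In this section, we complete corona data on $X$ to corona data on the ball, using only functions from the ideal. We then deduce the Main Theorem.

Let $I\subset\CC[z_1,\ldots,z_d]$ be an ideal whose zero set $V$ is $\tau$-transversal, has degree at most $D$, and meets $\BB$. By the Nullstellensatz, $I(V)^\ell\subseteq I$ for some $\ell\geq1$. Let $\varphi=(\varphi_1,\ldots,\varphi_k)$ be a tuple in $\cM_\sigma$ with
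\begin{equation}\label{data}
\|\varphi\|_c\leq1,\qquad|\varphi(z)|\geq\delta>0\quad\text{for }z\in X=V\cap\BB.
\end{equation}
In the next two theorems, the positive constants $c$ and $C$ depend only on $d,\sigma,D,\tau,\ell,\delta$.

\begin{theorem}\label{complete}
There is a sequence $\psi=(\psi_\nu)$ in the ideal $I\cM_\sigma$ such that
$$\|\psi\|_c\leq C,\qquad\|\psi\|_r\leq C,\qquad
|\varphi(z)|^2+|\psi(z)|^2\geq c^2\quad\text{for all }z\in\BB.$$
\end{theorem}

\begin{proof}
If $V=\CC^d$, take $\psi=0$. Otherwise, use the functions \eqref{theta} with $L:=\max\{\ell,2d+2\}$. For $a\in A$, put $e_a:=\varphi(a)/|\varphi(a)|^2\in\CC^k$, so that $|e_a|\leq1/\delta$, and define
$$\psi_{a,j}:=\theta_{a,j}\,(1-\ip\varphi{e_a})^{2d}.$$
Since $q_{a,j}^L\in I$, these functions belong to $I\cM_\sigma$.

Let $h\in H_\sigma$. The function $(1-\ip\varphi{e_a})^{2d}h$ vanishes to order $2d$ at $a$, so it is annihilated by $T_a$. By the binomial formula,
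$$\psi_{a,j}h=\sum_{n=0}^{2d}(-1)^n\binom{2d}n
\Big\langle\theta_{a,j}\big(\varphi^{\otimes n}h-T_a(\varphi^{\otimes n}h)\big),\,e_a^{\otimes n}\Big\rangle.$$
The vector-valued functions $\varphi^{\otimes n}h$ do not depend on $a$, and $\|\varphi^{\otimes n}h\|\leq\|h\|$ by \eqref{data}. Put $Uh:=\sum_{n=0}^{2d}S(\varphi^{\otimes n}h)$. Theorem \ref{whitney} and relation \eqref{FR} give
\begin{equation}\label{pointwise}
|\cR^d(\psi_{a,j}h)|\leq Cw_a\,Uh,\qquad\|Uh\|_{L^2(v_\alpha)}\leq C\|h\|.
\end{equation}

By Lemma \ref{sum}, $\sum_{a,j}w_a^2\leq C$. Squaring and summing \eqref{pointwise}, and using \eqref{norm}, we obtain $\|\psi\|_c\leq C$. For a finitely supported family $(h_{a,j})$, the Cauchy--Schwarz inequality gives
$$\Big|\cR^d\sum_{a,j}\psi_{a,j}h_{a,j}\Big|^2\leq C\sum_{a,j}(Uh_{a,j})^2.$$
Integrating, we obtain $\|\psi\|_r\leq C$.

It remains to bound $|\psi(z)|$ from below when $|\varphi(z)|<\delta/2$. Since $|\varphi|\leq1$ on $\BB$, the Schwarz--Pick lemma gives
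$$\delta/2\leq|\varphi(z)-\varphi(v)|\leq2\beta(z,v),\qquad v\in X.$$
Proposition \ref{lower}, with $\epsilon=\delta/4$, provides $a,j$ such that $|\theta_{a,j}(z)|\geq c$. As $|\ip{\varphi(z)}{e_a}|\leq1/2$, we conclude that $|\psi_{a,j}(z)|\geq4^{-d}c$.
\end{proof}

\begin{theorem}\label{corona}
Under the hypothesis \eqref{data}, the following statements hold.
\begin{enumerate}
\item[(i)] For any $\sigma>0$ and $h\in H_\sigma$, there are $f_1,\ldots,f_k\in H_\sigma$ with
$$h-\sum\varphi_if_i\in\overline{IH_\sigma},\qquad\sum\|f_i\|^2\leq C^2\|h\|^2.$$
\item[(ii)] If $0<\sigma\leq1$, there is a tuple $g=(g_1,\ldots,g_k)$ in $\cM_\sigma$ with $\|g\|_c\leq C$ such that $1-\sum\varphi_ig_i$ belongs to the $w^*$-closed ideal generated by $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi:=(\varphi,\psi)$, with $\psi$ as in Theorem \ref{complete}. After a normalization, Theorem \ref{csw} gives
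$$h=\sum_i\varphi_if_i+\sum_\nu\psi_\nu f'_\nu,\qquad
\sum_i\|f_i\|^2+\sum_\nu\|f'_\nu\|^2\leq C^2\|h\|^2.$$
Since $\|\psi\|_r<\infty$, the series $\sum\psi_\nu f'_\nu$ converges in norm. Its terms lie in $IH_\sigma$, which proves (i).

The same decomposition shows that the bounded row $\Phi$ satisfies $\sum M_{\Phi_i}M_{\Phi_i}^*\geq C^{-2}I$. If $\sigma\leq1$, Theorem \ref{pick} provides a column $(g,g')$ of norm at most $C$ with
$$1-\sum_i\varphi_ig_i=\sum_\nu\psi_\nu g'_\nu.$$
The right side is the product of a bounded row and a bounded column. Its partial sums are therefore bounded and converge strongly, hence in the $w^*$-topology. They belong to $I\cM_\sigma$, which proves (ii).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Normalize $\varphi$ so that $\|\varphi\|_c\leq1$, and extend it to $\cM_1$ by Theorem \ref{pick}. Apply Theorem \ref{corona} with $\sigma=1$ and $I=I(V)$, and restrict the solution to $X$. This gives $\sum\varphi_ig_i=1$ on $X$. The equivalence with the density of $X$ is the usual consequence of Gelfand theory.
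\end{proof}

For homogeneous $V$ we may take $\tau=1/8$. The norm of the solution is then bounded in terms of $d$, $\deg V$, and $\delta$ alone. In particular, it stays bounded when a family of varieties of bounded degree degenerates. The dependence on the degree cannot be avoided.

\begin{example}
Let $V=\{z_1^n=z_2^n\}\subset\CC^2$ and $\varphi=(z_1-\frac12,z_2)$. Then $|\varphi_1|+|\varphi_2|\geq\frac12$ on $V$. Suppose that $F:=1-\varphi_1g_1-\varphi_2g_2$ vanishes on $X$, where $g_1,g_2\in\cM_1$. The function $F(\frac12,\cdot)$ is holomorphic in the disc of radius $\sqrt3/2$, equals $1$ at the origin, and has $n$ zeros of modulus $\frac12$. Jensen's formula gives $\|F\|_\infty\geq3^{n/2}$.
\end{example}

The next example explains why the functions $\psi_\nu$ were made to depend on $\varphi$.

\begin{example}\label{nodef}
Let $V=\{z_2=0\}\subset\CC^2$. The points with $|z_2|^2=(1-|z_1|^2)/4$ have $\beta$-distance $1/2$ from $X$. If $\psi=\sum_{n\geq1}\psi_n(z_1)z_2^n$ is an $\ell^2$-valued function vanishing on $X$, then
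$$\|\psi\|_{H_1}^2=\frac1\pi\int_{\mathbb D}\sum_{n\geq1}n\,|\psi_n(z_1)|^2(1-|z_1|^2)^n\,\frac{dA(z_1)}{1-|z_1|^2}.$$
The sum dominates the mean of $|\psi|^2$ over the circle $|z_2|^2=(1-|z_1|^2)/4$. If $|\psi|$ is bounded below on the union of these circles, the integral diverges. Such a $\psi$ cannot be a bounded column multiplier.
\end{example}

\section{Hardy algebras associated with $\cD_p$ and joint spectra}

In this section, we transfer the corona theorem to the commutative varieties of \cite{Po} and compute joint spectra.

Let $p=\sum_{\omega\in\Gamma}a_\omega X_\omega$ be a positive regular noncommutative polynomial. This means that $\Gamma$ is a finite set of nonempty words in $n$ letters which contains all words of length one, and that $a_\omega>0$. For $\xi\in\CC^n$, let $\xi_\omega$ be the corresponding monomial. Put $d:=|\Gamma|$ and
$$b:\CC^n\to\CC^d,\qquad b(\xi):=(\sqrt{a_\omega}\,\xi_\omega)_{\omega\in\Gamma}.$$

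The scalar interior of $\cD_p$ is the Reinhardt domain $\cD_p^\circ(\CC)=b^{-1}(\BB)$. By \cite[Section 1.6]{Po}, the symmetric weighted Fock space is the space $H^2(\cD_p^\circ(\CC))$ with kernel $(1-\ip{b(\xi)}{b(\xi')})^{-1}$. The compression of $F_n^\infty(\cD_p)$ to this space is its full multiplier algebra.

Let $\cI\subset\CC[\xi_1,\ldots,\xi_n]$ be an ideal with zero set $Z$, and assume that $Z^\circ:=Z\cap\cD_p^\circ(\CC)$ is nonempty. Let $J$ be the $w^*$-closed two-sided ideal of $F_n^\infty(\cD_p)$ generated by the commutators and by $\cI$. Then
$$\cA:=F_n^\infty(\cV_{p,J})$$
consists of the compressions of the multipliers to $\cN:=H^2(\cD_p^\circ(\CC))\ominus\overline\cI$ (see \cite[Section 1.5]{Po}). The kernel function at each $\xi\in Z^\circ$ lies in $\cN$ and defines a character $\varphi\mapsto\varphi(\xi)$ of $\cA$.

\begin{theorem}\label{popescu}
Suppose that $b(Z)$ is transversal. This holds, in particular, whenever $Z$ is weighted homogeneous, including $Z=\CC^n$. For $\varphi_1,\ldots,\varphi_k\in\cA$, the following statements are equivalent:
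\begin{enumerate}
\item[(i)] $\sum\varphi_ig_i=I$ for some $g_1,\ldots,g_k\in\cA$;
\item[(ii)] $\sum\varphi_i\varphi_i^*\geq\epsilon I$ for some $\epsilon>0$;
\item[(iii)] $\inf_{\xi\in Z^\circ}\sum|\varphi_i(\xi)|^2>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The components of $b$ include nonzero multiples of all the coordinates. Hence $Q\mapsto Q\circ b$ is a surjective map of polynomial rings, and the ideal
$$I_0:=\{Q\in\CC[z_1,\ldots,z_d]:Q\circ b\in\cI\}$$
has zero set $b(Z)$. If $Z$ is weighted homogeneous, then so is $b(Z)$, the weight of a word being the sum of the weights of its letters. In that case Proposition \ref{classes} applies.

The implication (i)$\implies$(ii) is clear, and (ii)$\implies$(iii) follows by testing on kernel functions. Assume (iii), and consider
$$\Pi:\cM_1\to\cA,\qquad\Pi(F):=P_\cN M_{F\circ b}|_\cN.$$
Up to unitary equivalence, this is the compression to a co-invariant subspace of $H_d^2$. It is therefore a unital $w^*$-continuous homomorphism. It is onto by Theorem \ref{pick}, it annihilates $I_0$, and $\Pi(F)(\xi)=F(b(\xi))$ for $\xi\in Z^\circ$.

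Choose $F_i\in\cM_1$ with $\Pi(F_i)=\varphi_i$. Then $\sum|F_i|^2$ is bounded below on $b(Z^\circ)=b(Z)\cap\BB$. Theorem \ref{corona} gives $G_i\in\cM_1$ such that $1-\sum F_iG_i$ lies in the $w^*$-closed ideal generated by $I_0$. This ideal is contained in $\ker\Pi$, so (i) holds with $g_i:=\Pi(G_i)$.
\end{proof}

For an arbitrary ideal $\cI$, Proposition \ref{classes} shows that the transversality hypothesis holds for the polynomial $Rp$, for all but finitely many $R>0$.

\begin{corollary}
Under the hypothesis of Theorem \ref{popescu}, let $\varphi=(\varphi_1,\ldots,\varphi_k)$ be a tuple in $\cA$.
\begin{enumerate}
\item[(i)] The right spectrum and the Taylor spectrum of $\varphi$ on $\cN$, and its joint spectrum in $\cA$, all coincide with $\overline{\varphi(Z^\circ)}$. In particular, the spectral radius of an element of $\cA$ is its supremum norm on $Z^\circ$.
\item[(ii)] For every unital homomorphism $\Psi:\cA\to B(\mathcal H)$, the Taylor spectrum of $(\Psi(\varphi_1),\ldots,\Psi(\varphi_k))$ is contained in $\overline{\varphi(Z^\circ)}$.
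\end{enumerate}
\end{corollary}

\begin{proof}
If $y\notin\overline{\varphi(Z^\circ)}$, Theorem \ref{popescu} gives $\sum(\varphi_i-y_i)g_i=I$ with $g_i\in\cA$. Such an identity among commuting operators makes the Koszul complex exact. This proves (ii) and one inclusion in (i). Conversely, the kernel functions are joint eigenvectors of the adjoints. Hence $\overline{\varphi(Z^\circ)}$ lies in the right spectrum, which is contained in the other two spectra.
\end{proof}

Part (ii) applies to the functional calculus of \cite[Section 1.5]{Po} for completely non-coisometric tuples in $\cV_{p,J}$. When $p=X_1+\cdots+X_n$ and $\cI=\{0\}$, Theorem \ref{popescu} reduces to the theorem of Costea, Sawyer, and Wick, and for $n=1$ this is Carleson's theorem.

\end{document}
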